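# Irrational Haagerup conformal field theories with a non-chiral symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a line of unitary conformal field theories with $c=\bar c=8$ and a unique vacuum, on which the Haagerup fusion category acts faithfully. At a generic point, the only holomorphic operators of any spin are the Virasoro descendants of the identity, and every antiholomorphic operator is neutral. The line comes from the recently constructed Haagerup chiral algebra through a deformation protected by $(0,2)$ supersymmetry. To our knowledge these are the first Haagerup theories with a unique vacuum whose symmetry is invisible to both chiral algebras.

### *Introduction and summary.—*

In 1+1 dimensions a symmetry is a set of topological lines, and such lines need not have inverses. A finite set of them forms a fusion category. The standard exotic example is the Haagerup category $H_3$ [1], with six simple lines obeying

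$$a^3=1,\qquad a\rho=\rho a^{-1},\qquad \rho^2=1+(1+a+a^2)\rho .\tag{1}$$

We call an operator *neutral* if the lines pass through it freely. Neutral operators close under the operator product.

Huang, Lin, Ohmori, Tachikawa and Tezuka [2], and independently Vanhove et al. [3], found numerical evidence for a conformal field theory (CFT) with this symmetry and $c\sim2$. An exact example with more than one vacuum was given in [4].

Exact examples with a unique vacuum are recent. Following the predictions of [5,6], Huang [7] and Riesen [8] constructed a chiral algebra that makes $H_3$ act on $(E_8)_1$; see also [9,10]. Arhancet obtained a lattice theory with $c=6$ [11]. Kaidi obtained the Haagerup fusion rules in a $T^6$ sigma model, and found that every toroidal modulus breaks them [12].

In all of [7–12] the symmetry is chiral: it acts nontrivially on an extended algebra of holomorphic fields. Adding decoupled factors, or deforming by neutral currents, does not change this. The anyon chain of [2] is parity symmetric, so its symmetry cannot belong to one chirality. It has remained open whether a non-chiral Haagerup CFT can be constructed at all. This letter gives such a construction.

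**Main result.** *There is a line $\mathcal T_g$ of compact, unitary, modular-invariant CFTs with $c=\bar c=8$, a unique vacuum and a faithful action of $H_3$. For all but countably many $g$ near zero:*

1. *the holomorphic operators of $\mathcal T_g$ are exactly the Virasoro descendants of the identity;*
2. *every antiholomorphic operator of $\mathcal T_g$ is neutral.*

*In particular, these theories are irrational.*

The derivation rests on two inputs. One is the chiral algebra of [7,8], whose announced construction is computer-assisted. The other is supersymmetric conformal perturbation theory, used to all orders. To pass from power series to finite $g$ we make the customary assumption that an exactly marginal operator generates an analytic family of CFTs. The absence of extra currents reduces to an algebraic theorem, which we prove for all spins at once. We do not obtain $c\sim2$ or parity invariance, so the continuum limit of the chain in [2] remains unidentified.

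Two debts should be recorded first. The four sectors in (3) below, and the level-3 currents in one of them, are known from the relation between the two Haagerup chiral algebras at $c=8$ [9,10,12]. Testing irrationality by the lifting of currents follows Antunes and Behan [13], who proceed spin by spin.

### *The model and the methods.—*

We use the following results of [7,8]. There is a unitary subalgebra $U\subset V_{E_8}$, containing the stress tensor $T$, such that:

* **(U1)** $H_3$ acts faithfully on $V_{E_8}$, and $U$ is the algebra of neutral operators.
* **(U2)** The currents of $U$ generate $su(2)_1\times su(2)_{39}$. The simple current of spins $(\frac12,\frac{39}2)$ lies in $U$.
* **(U3)** $U$ contains an affine highest-weight vector $u$ of conformal weight 2 and spins $(\frac12,\frac{13}2)$.
* **(U4)** The weight-2 fields of $U$ that commute with its currents are spanned by two commuting Virasoro vectors $e,f$. Their zero modes act on $u$ by $13/31$ and $180/1271$.

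The two Cartan currents of $U$ define two chiral bosons $\phi$, valued in a plane $P$. We label a momentum $p=(m_1,m_2)$ by its two $J^z$ eigenvalues, so that

$$p\cdot p'=2m_1m_1'+\tfrac{2}{39}m_2m_2' .\tag{2}$$

Write $V_{E_8}=\bigoplus_p M_p\otimes F_p$. Here $F_p$ is the Fock space of momentum $p$, and $M_0$ is the commutant of the two bosons. The Haagerup lines act only on the factors $M_p$.

Let $\delta=(\frac14,\frac{39}4)$, so that $\delta^2=5$ and $\delta\cdot p=\frac12(m_1+m_2)$. By (U2), $2\delta$ is a vector of the $E_8$ lattice, and hence $m_1+m_2$ is always an integer. Call $p$ even or odd according to this integer, and define

$$
\begin{aligned}
V_o&=\bigoplus_{p\text{ even}}M_p\otimes F_p, & V_s&=\bigoplus_{p\text{ odd}}M_p\otimes F_p,\\
V_v&=\bigoplus_{p\text{ even}}M_p\otimes F_{p-\delta}, & V_c&=\bigoplus_{p\text{ odd}}M_p\otimes F_{p-\delta}.
\end{aligned}\tag{3}
$$

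The shift by $\delta$ changes a conformal weight by $\frac12(5-m_1-m_2)$. So $V_v$ has half-integer weights and the other three sectors have integer weights. These are the four level-one modules of $so(16)$. Both $V_o\oplus V_s$ and $V_o\oplus V_c$ are copies of $V_{E_8}$.

We need three neutral $su(2)$ algebras, with raising and lowering currents

$$J_k^\pm=\psi_k^\pm\otimes e^{\pm i\alpha_k\cdot\phi},\qquad \alpha_k^2=2/k,\qquad k=1,39,3,\tag{4}$$

$$\alpha_1=(1,0),\qquad \alpha_{39}=(0,1),\qquad \alpha_3=(\tfrac14,-\tfrac{13}4).$$

The currents $J_1^\pm$ and $J_{39}^\pm$ are those of $U$. They lie in $V_s$, and $\psi_1^\pm=1$.

The current $J_3^+\in V_c$ is $u$ with its momentum shifted by $-\delta$. Its weight is $2+\frac12(5-7)=1$, and $J_3^-$ is its conjugate. Their commutator is a neutral current of zero momentum, so it lies in $P$ by (U2). Invariance of the two-point function then makes it proportional to $\alpha_3\cdot\partial\phi$. Thus $J_3^\pm$ generate an $su(2)$ inside $V_o\oplus V_c$.

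For the right-movers we take $so(8)_1$ and eight Majorana fermions $\chi_1,\dots,\chi_8$. Bosonize $so(8)_1$ by four bosons $Y$, and choose orthogonal roots $r_1,\dots,r_4$. Let $K_o,K_s,K_c,K_v$ be the modules containing the momenta $0$, $\frac12(r_1+r_2)$, $\frac12(r_1+r_3)$, $\frac12(r_2+r_3)$, respectively. The Neveu–Schwarz sector of our starting point is

$$\bigoplus_{x=o,s,c,v}V_x\otimes\bar K_x\otimes\text{Fock}(\chi_1,\dots,\chi_8).\tag{5}$$

On each side all momenta have integer norm, and distinct nontrivial sectors pair to $\frac12$ mod 1. The momenta in (5) therefore form an integral lattice of determinant $4\cdot4/4^2=1$. Summing over spin structures gives a modular-invariant bosonic theory $\mathcal T_0$ with $c=\bar c=8$ and a unique vacuum.

Equivalently, (5) is a $\mathbb Z_2$ orbifold of $V_{E_8}$ times sixteen right-moving fermions. The $\mathbb Z_2$ acts as $e^{2\pi i\delta\cdot p}$ on the left, and as the fermion parity of $K_o\oplus K_s$ on the right. Its left-moving part is generated by neutral currents, so the Haagerup lines survive the orbifold. Both $V_o$ and $V_s$ occur among the local operators, so the action is faithful.

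The right-movers contain an $\mathcal N=2$ algebra of central charge $9/2$, the sum of three level-2 minimal models:

$$\bar G^\pm\propto\sum_{j=1}^3\chi_j\,e^{\pm ir_j\cdot Y},\qquad \bar J=\tfrac i2(r_1+r_2+r_3)\cdot\bar\partial Y .\tag{6}$$

The $su(2)_1$ of the root $r_4$ and the fermions $\chi_4,\dots,\chi_8$ are spectators. The fields

$$\Phi_s=e^{\frac i2(r_1+r_2)\cdot Y}\in \bar K_s,\qquad \Phi_c=e^{\frac i2(r_1+r_3)\cdot Y}\in\bar K_c$$

have $\bar h=\frac12$ and R-charge $\bar q=1$, so they are chiral primaries. We add to the action

$$\int d^2z\;\bar G^-_{-1/2}\sum_\pm\Big[(\lambda_1^\pm J_1^\pm+\lambda_{39}^\pm J_{39}^\pm)\,\Phi_s+\lambda_3^\pm J_3^\pm\,\Phi_c\Big]+\text{h.c.}\tag{7}$$

The currents in $V_s$ and $V_c$ are not mutually local, and neither are $\Phi_s$ and $\Phi_c$. The two signs cancel in (7). This non-locality is what takes the deformation outside the toroidal moduli space.

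We study (7) with two standard results of conformal perturbation theory.

**(P1)** [14,15] Deform a compact unitary $(0,2)$ theory by chiral primaries with $(h,\bar h,\bar q)=(1,\frac12,1)$. To all orders there are just two obstructions to conformality, corresponding to the two ways such a multiplet can become long. An F-term obstruction requires a chiral primary with $(h,\bar h,\bar q)=(1,1,2)$. The D-term obstruction $D(\lambda,\bar\lambda)$ takes values in the holomorphic currents, and its leading term is the moment map. If both vanish, the deformed theory is superconformal.

**(P2)** [16] Under a marginal deformation $g\int\mathcal O$, a holomorphic operator $W$ obeys $\bar\partial W\propto g\,QW+O(g^2)$. Here $QW$ is the residue of the simple pole of $\mathcal O(z,\bar z)W(0)$ in $z$. On the holomorphic operators of a given spin, the matrix of weights $\bar h$ is a positive multiple of $g^2Q^\dagger Q$, up to $O(g^3)$.

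### *The results.—*

We first show that (7) contains an exactly marginal direction. Every operator generated by (7) commutes with the spectators, so only the algebra (6) matters. In a unitary representation of that algebra, a chiral primary has $\bar q\le\frac13\cdot\frac92=\frac32$ [17]. There is therefore no F-term obstruction.

The D-term is built from operator products of neutral fields, so it is a neutral current of $V_o$. By (U2) it lies in $P$, and

$$D\propto\sum_k k\,\big(|\lambda_k^+|^2-|\lambda_k^-|^2\big)\,\alpha_k+O(\lambda^3).\tag{8}$$

Set $\lambda_k^\pm=g\,\mu_k\,e^{\pm\alpha_k\cdot\xi}$, with $\mu_1=\mu_3=1$, $\mu_{39}=\sqrt2$ and $\xi\in P$. At $g=0$ the equation $D/g^2=0$ has the solution $\xi=0$. Its Jacobian there is proportional to $\sum_k k\mu_k^2\,\alpha_k\otimes\alpha_k$, which is positive definite. So there is a unique solution $\xi(g)=O(g)$ to all orders.

By (P1), this defines a line of CFTs $\mathcal T_g$. The deformation is neutral, so $H_3$ acts faithfully along it. The central charges are constant, and the vacuum remains unique near $g=0$.

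The tangent to the line is

$$\mathcal O=X_s\Theta_s+X_c\Theta_c,\qquad X_s=I_1+\sqrt2\,I_{39},\qquad X_c=I_3,\tag{9}$$

where $I_k=J_k^++J_k^-$, and $\Theta_x=\bar G^-_{-1/2}\Phi_x+\text{h.c.}$ is a nonzero right-moving field of weight one.

The lowest orders can be checked directly. Each term of (9) alone is a product of two abelian currents, and so changes the radius of a boson. The other term is a twist field for that boson, and the dimension of a twist field does not depend on the radius.

The holomorphic operators of $\mathcal T_0$ form $V_o$. The two terms of (9) lie in different sectors, so $QW=0$ holds exactly when both zero modes $(X_s)_0$ and $(X_c)_0$ annihilate $W$. The following statement determines all such $W$.

**Theorem.** *If $W\in V_o$ and $(X_s)_0W=(X_c)_0W=0$, then $W$ is a Virasoro descendant of the vacuum.*

The converse holds because the zero mode of a weight-one primary commutes with the Virasoro algebra and annihilates the vacuum. For the proof we may take $W$ to have a definite conformal weight.

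*Step 1: $W$ has zero momentum.* The operators $(I_1)_0$ and $(I_{39})_0$ commute and have integer eigenvalues. Since $\sqrt2$ is irrational, each of them annihilates $W$. So does $(I_3)_0$. Hence $W$ is fixed by the Weyl elements

$$w_k=\exp\big(\tfrac{i\pi}2(I_k)_0\big).$$

Here $w_1$ and $w_{39}$ act on $V_o\oplus V_s$, while $w_3$ acts on $V_o\oplus V_c$. Each $w_k$ acts on $P$ as the reflection $s_k$ in the root $\alpha_k$.

From (2), $\alpha_1\cdot\alpha_3=\frac12$, so the angle $\theta$ between these roots has $\cos^2\theta=3/16$. The product $s_1s_3$ is a rotation by $2\theta$, and

$$2\cos2\theta=-\tfrac54 .\tag{10}$$

This is not an algebraic integer, so the rotation has infinite order. The momenta occurring in $W$ form a finite set that it preserves. They are therefore all zero, and $W\in M_0\otimes F_0$.

The vectors $(J_k^+)_0W$ and $(J_k^-)_0W$ have different momenta and sum to zero. Each therefore vanishes.

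*Step 2: $W$ is invariant under rotations of $P$.* Neither $V_s$ nor $V_c$ contains zero momentum, so every $w_k$ preserves $M_0\otimes F_0$. It also preserves the algebra of the two bosons, and hence its commutant. Thus $w_k=\sigma_k\otimes s_k$, with $\sigma_k$ an automorphism of $M_0$.

We have $\sigma_1=1$, because $\psi_1^\pm=1$. We have $\sigma_3^2=1$, because $w_3^2$ is the central element of $SU(2)$, which is trivial on states of zero charge. Therefore

$$(w_1w_3)^2=1\otimes(s_1s_3)^2 .$$

By (10) its powers are dense in $1\otimes SO(2)$. So $W$ is invariant under all rotations of the oscillators.

Identify $F_0$ with the polynomials in the creation operators $a_1,a_2,\dots$, each a two-component vector. Put

$$E^-_\alpha(z)=\exp\sum_{n\ge1}\frac{\alpha\cdot a_n}{n}z^n,\qquad E^+_\alpha(z)=\exp\Big(-\sum_{n\ge1}z^{-n}\,\alpha\cdot\frac{\partial}{\partial a_n}\Big).$$

Rotating the equation $(J_k^\pm)_0W=0$ gives, for each $\psi=\psi_k^\pm$,

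$$\operatorname{Res}_z\,E^-_\alpha(z)\,\psi(z)\,E^+_\alpha(z)\,W=0\qquad\text{for every }\alpha\in P\text{ with }\alpha^2=2/k .\tag{11}$$

Each condition has become a whole circle of conditions.

*Step 3: a divisibility property.* Write $[\,\cdot\,]$ for the polar part of a Laurent series in $z$. "Degree" will mean polynomial degree in the $a_n$. Let

$$A_\alpha(z)=\sum_{n\ge1}(\alpha\cdot a_n)\,z^{n-1},\qquad\text{so that}\quad \partial_zE^-_\alpha=A_\alpha E^-_\alpha .$$

Set $B=\psi E_\alpha^+W$. A Laurent series without residue is a derivative, and $E^-_\alpha$ is an invertible power series. So (11) gives $E^-_\alpha B=\partial_z(E^-_\alpha C)$ for some Laurent series $C$ with polynomial coefficients. Taking polar parts of $B=\partial_zC+A_\alpha C$,

$$[B]=\partial_z[C]+\big[A_\alpha[C]\big].$$

Suppose $[B]\ne0$, and let $\gamma$ be the part of $[C]$ of highest degree. The leading pole coefficient of $[A_\alpha\gamma]$ is $\alpha\cdot a_1$ times that of $\gamma$, so it is nonzero. The term $[A_\alpha\gamma]$ has higher degree than all other terms on the right. Hence

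$$\text{the part of }[B]\text{ of highest degree equals }[A_\alpha\gamma].\tag{12}$$

In particular, its leading pole coefficient is divisible by $\alpha\cdot a_1$.

Let $W_d$ be the part of $W$ of highest degree $d$. The part of $[B]$ of degree $d$ is $[\psi(z)W_d]$, which does not depend on $\alpha$. If it were nonzero, its leading coefficient would be divisible by infinitely many non-proportional linear forms. This is impossible, so

$$\psi_k^\pm(z)\,W_d\ \text{ is regular at }z=0\qquad(k=3,39).\tag{13}$$

*Step 4: $W_d$ involves only oscillators.* Expand $W_d$ in monomials in the $a_n$, and let $y\in M_0$ be one of the coefficients. It commutes with the bosons and with $J_1^\pm$. By (13) it also commutes with $J_{39}^\pm$, $u$ and $u^\dagger$, since $u$ is $\psi_3^+$ times an exponential of $\phi$. So $y$ commutes with the unitary subalgebra $\mathcal A\subset U$ generated by the currents, $u$ and $u^\dagger$.

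A unitary subalgebra has its own stress tensor $T_{\mathcal A}$. The difference $T-T_{\mathcal A}$ is either zero or a Virasoro vector commuting with $\mathcal A$ [18, Sec. 5.4]. By (U4), this difference is one of $0$, $e$, $f$, $e+f$. Its zero mode annihilates $u$, and by (U4) only $0$ has this property.

Hence $T\in\mathcal A$. It follows that $L_{-1}y=0$, so $y$ is a multiple of the vacuum. We conclude that $W_d=1\otimes w$, where $w$ is an $SO(2)$-invariant polynomial.

*Step 5: $w$ comes from the stress tensor.* Define

$$t_n=\tfrac12\sum_{i+j=n+1}a_i\cdot a_j,\qquad \Gamma_\alpha(w)=\Big[A_\alpha^{-1}\sum_{n\ge1}z^{-n}\,\alpha\cdot\frac{\partial w}{\partial a_n}\Big].$$

The map $\Gamma_\alpha$ is a derivation, and $\Gamma_\alpha(t_n)=z^{-n}$. In general its coefficients may have powers of $\alpha\cdot a_1$ in the denominator.

Apply Step 3 with $k=1$, where $\psi=1$. Now $[B]$ has no part of degree $d$, and its part of degree $d-1$ is $-\sum_n z^{-n}\alpha\cdot\partial w/\partial a_n$. Whether this vanishes or is given by (12), we find that

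$$\Gamma_\alpha(w)\text{ has polynomial coefficients for every }\alpha\text{ with }\alpha^2=2.\tag{14}$$

We claim that any $SO(2)$-invariant polynomial obeying (14) is a polynomial in the $t_n$. We use induction on the largest index $n$ such that $a_n$ occurs in $w$, and then on the degree $j$ of $w$ in $a_n$. For $n=1$, rotation invariance makes $w$ a polynomial in $t_1$.

Let $n\ge2$. The coefficient of $z^{-n}$ in $\Gamma_\alpha(w)$ is $(\alpha\cdot\partial w/\partial a_n)/(\alpha\cdot a_1)$. By (14), the polynomial $a_1\wedge\partial w/\partial a_n$ vanishes on every hyperplane $\alpha\cdot a_1=0$, and hence identically. So $w$ depends on $a_n$ only through $a_1\cdot a_n$.

Its part of degree $j$ in $a_n$ is then $(a_1\cdot a_n)^j\,b$, where $b$ is a rational function of $a_1,\dots,a_{n-1}$. The two components of $a_1$ are coprime, so $b$ is a polynomial. It is also rotation invariant.

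The part of $\Gamma_\alpha(w)$ of degree $j$ in $a_n$ is $(a_1\cdot a_n)^j\,\Gamma_\alpha(b)$, apart from its $z^{-n}$ term. Since $a_1\cdot a_n$ and $\alpha\cdot a_1$ are coprime, $b$ obeys (14). By induction, $b$ is a polynomial in $t_1,\dots,t_{n-1}$.

Because $t_n=a_1\cdot a_n+(\text{terms without }a_n)$, the polynomial $w-t_n^jb$ has lower degree in $a_n$. It is invariant and obeys (14). This proves the claim.

Finally, $t_{n_1}\cdots t_{n_r}$ is the part of highest degree of $L_{-n_1-1}\cdots L_{-n_r-1}|0\rangle$. We can therefore subtract from $W$ a Virasoro descendant of the vacuum and lower $d$. The difference again satisfies the hypotheses of the theorem. Repeating this gives zero after finitely many steps. $\blacksquare$

We can now read off the main result. By (P2) and the theorem, at every spin all holomorphic operators of $\mathcal T_0$ other than the Virasoro descendants of the identity acquire $\bar h>0$ at order $g^2$. All other operators already have $\bar h>0$ at $g=0$. So the only weights $\bar h(g)$ that vanish identically belong to those descendants.

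Similarly, the left-moving factor of a charged operator is not the vacuum, so its weight obeys $h(0)\ge\frac12$. No weight $h(g)$ in a charged sector vanishes identically.

There are countably many weights, and a nonzero analytic function has isolated zeros. Statements 1 and 2 therefore hold outside a countable set of couplings. At such a coupling the holomorphic algebra is the Virasoro algebra with $c=8>1$. Modular invariance then requires infinitely many primaries, so $\mathcal T_g$ is irrational.

The argument uses the embedding $U\subset V_{E_8}$ only through (U1)–(U4). It applies unchanged to the other holomorphic extensions of $U$, which carry the two categories Morita equivalent to $H_3$ [1,19]. All three Haagerup categories thus act on CFTs with a unique vacuum while acting trivially on both chiral algebras.
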